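\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\touch}{\operatorname{touch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\LSQ}{\operatorname{LSQ}}
\newcommand{\LLT}{\operatorname{LLT}}
\newcommand{\Pref}{\operatorname{Pr}\nolimits}
\newcommand{\Ht}{\widetilde H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\sA}{\mathsf A}
\newcommand{\sF}{\mathsf F}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The $(km,kn)$-Delta square theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

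\begin{abstract}
For coprime $m,n$, we express
$(-1)^{k-1}\frac{[km+d]_q}{[k]_q}s_{(km-1)^d}^\perp(p_k[-MX^{m,n+dm}]\cdot1)$
as a weighted sum over preference functions with $d$ decorated cyclic falls.
The case $d=0$ is the $(km,kn)$-square paths theorem of Qiu and Zhang, and
the case $m=n=1$ is the Delta square conjecture of D'Adderio, Iraci, and
Vanden Wyngaerd. We then prove the generalized Delta square conjecture in
both its rise version and its valley version.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{shuffle theorem} of Carlsson and Mellit~\cite{CM18} writes
$\nabla e_n$ as a sum over labeled Dyck paths. It has been extended in three
directions. Mellit~\cite{Mel} replaced the square by a $km\times kn$
rectangle. Sergel~\cite{Ser}, proving a conjecture of Loehr and
Warrington~\cite{LW}, allowed the paths to cross the diagonal. The
\emph{Delta conjecture} of Haglund, Remmel, and Wilson~\cite{HRW} decorates
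rises or valleys. Its rise version was proved by D'Adderio and
Mellit~\cite{DM} and by Blasiak et al.~\cite{Delta}, and its valley version
by Bai et al.~\cite{Theta}.

Qiu and Zhang recently combined the first two directions, settling a
conjecture of Iraci, Pagaria, Paolini, and Vanden Wyngaerd~\cite{IPPV}.

\begin{theorem}[{Qiu and Zhang~\cite[Theorem~1.2]{QZ}}]\label{thmQZ}
If $k,m,n\geq1$ and $\gcd(m,n)=1$, then
\[
(-1)^{k-1}\frac{[km]_q}{[k]_q}\,p_k[-MX^{m,n}]\cdot1
=\sum_{\pi\in\Pref_{km,kn}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi .
\]
\end{theorem}

Our main theorem combines all three. Here $\Pref^d_{km,kn}$ consists of the
labeled paths in a $(km+d)\times(kn+d)$ rectangle with $d$ decorated cyclic
falls; see Section~\ref{subsec:comb}.

\begin{theorem}\label{thmmain}
If $k,m,n\geq1$, $\gcd(m,n)=1$, and $d\geq0$, then
\[
(-1)^{k-1}\frac{[km+d]_q}{[k]_q}\,
s_{(km-1)^d}^\perp\bigl(p_k[-MX^{m,n+dm}]\cdot1\bigr)
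=\sum_{\pi\in\Pref^d_{km,kn}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi .
\]
\end{theorem}

For $d=0$ this is Theorem~\ref{thmQZ}. For $m=n=1$ it is the \emph{Delta
square conjecture} of D'Adderio, Iraci, and Vanden Wyngaerd~\cite{DIVsq}, by
Lemma~\ref{lemsquare}, \eqref{eqtheta}, and \cite[Proposition~4.21]{QZ}. The
closest earlier results are the fall-decorated formulas
\cite[Theorem~1.4 and Corollary~4.20]{QZ}, which rest on work of Iraci,
Pagaria, and Paolini~\cite{IPP}. They do not allow a decoration on the last
step, they have the factor $[km]_q$, and in the square case their dinv is
not that of~\cite{DIVsq}.

The conjecture of~\cite{DIVsq} also allows $j$ labels equal to zero. We prove
it in this generality, together with the valley version proposed by Iraci
and Vanden Wyngaerd~\cite{IV}.

\begin{theorem}\label{thmrise}
For $N>d\geq0$ and $j\geq0$,
\[
\frac{[N-d]_t}{[N]_t}\Delta_{h_j}\Delta_{e_{N-d}}\omega(p_N)
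=\sum_{\pi\in\LSQ(j,N)^{\ast d}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi .
\]
\end{theorem}

\begin{theorem}\label{thmvalley}
For $N>d\geq0$ and $j\geq0$,
\[
\frac{[N-d]_q}{[N]_q}\Delta_{h_j}\Delta_{e_{N-d}}\omega(p_N)
=\sum_{\pi\in\LSQ(j,N)^{\bullet d}}q^{\dinv(\pi)}t^{\area(\pi)}x_\pi .
\]
\end{theorem}

Known cases of Theorem~\ref{thmrise} include the Schr\"oder case and
$j=q=0$ \cite{DIVsq}, the case $d=0$ \cite{DIV}, and the case
$t=1$ \cite{BHIR}. For valleys, \cite{IV} and \cite{Theta} together give a
formula for $\Delta_{h_j}\Theta_{e_d}\nabla\omega(p_{N-d})$ as a sum over a
smaller set of paths, those with an undecorated positive label on the base
diagonal. Theorem~\ref{thmvalley} concerns all paths, and its proof does not
use~\cite{Theta}.

The central step is Proposition~\ref{propcyc}, which counts the closed walks
with a given multiset of letters and a given first letter. The encoding by
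walks, the splitting of dinv into two parts, and the use of the BEST theorem
come from~\cite{QZ}. We add letters for decorated steps and let a walk begin
with any letter. The tree sums are handled by rescaling the weights so that
they balance at every state. Schur skewing was introduced in this setting by
Gillespie, Gorsky, and Griffin~\cite{GGG} and extended in~\cite{IPP}. Our
treatment of zero labels adapts the pushing argument of~\cite{DIV,IVpush}.
The algebraic side of Theorem~\ref{thmvalley} is found by adding one letter
to the second alphabet in the nabla formula of Carlsson and
Mellit~\cite{CM}.

One natural extension is not obtained here. For $m\neq n$, our theorem
concerns decorated falls. The problem raised in~\cite{IPPV}, to find a dinv
for rise-decorated rectangular paths that matches
$\Theta_{e_d}(p_k[-MX^{m,n}]\cdot1)$, is left open.

Section~\ref{sec:prelim} gives the definitions and the results we quote.
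Section~\ref{sec:rst} treats the paths that start at their lowest level.
Section~\ref{sec:main} proves Proposition~\ref{propcyc} and the three
theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric functions}
We follow \cite[Section~2.1]{QZ} for $\Ht_\mu$, $B_\mu$, $\Pi_\mu$,
$\mathbf\Pi$, $\nabla$, $\Theta_f$, and $E_{k,\ell}$. As usual,
$M=(1-q)(1-t)$, $\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu$, and
$(a;q)_r=\prod_{i=0}^{r-1}(1-aq^i)$. Set
\[
\cP_N:=\frac{\omega(p_N)}{[N]_q[N]_t},\qquad
\Psi(\zeta):=\sum_{a\geq0}\zeta^ae_a[X/M].
\]
By Can and Loehr~\cite{CL} and by \cite[Theorem~3.3]{DIV}, respectively,
\begin{gather}
\omega(p_k)=\sum_{\ell=1}^k\frac{[k]_q}{[\ell]_q}E_{k,\ell},\label{eqCL}\\
\Theta_{e_d}\nabla\cP_k=\Delta_{e_k}\cP_{k+d}.\label{eqtheta}
\end{gather}
Let $\Delta_\xi:=\sum_a(-\xi)^a\Delta_{e_a}$. The five-term relation of
Garsia and Mellit~\cite{GM} is the operator identity
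$\Delta_\xi\Psi(\zeta)\Delta_\xi^{-1}=\Psi(\zeta)\nabla\Psi(-\xi\zeta)\nabla^{-1}$;
see also \cite[Theorem~1.6]{DR}, where $\nabla$ carries a sign. In positive
degrees, $\Delta_\xi/(1-\xi)$ becomes $\mathbf\Pi$ at $\xi=1$. With
\eqref{eqtheta}, this gives
\begin{equation}\label{eqfive}
\Psi(\zeta)\,\nabla\bigl(\Psi(-\zeta)\cP_k\bigr)
=\sum_{d\geq0}\zeta^d\Delta_{e_k}\cP_{k+d}.
\end{equation}

The next lemma follows from an argument of Haglund~\cite{Hag}.

\begin{lemma}\label{lemperp}
For $0\leq j<k\leq N$, we have
$h_j^\perp\Delta_{e_k}\cP_N=\Delta_{h_j}\Delta_{e_{k-j}}\cP_{N-j}$.
\end{lemma}

\begin{proof}
We use standard facts from~\cite{GHT}. The $\Ht_\mu$ are orthogonal for the
star scalar product, with $\langle\Ht_\mu,\Ht_\mu\rangle_*=w_\mu$, and the
adjoint of $h_j^\perp$ is multiplication by $e_j[X/M]$. The Cauchy identity
gives
\[
\cP_N=M\sum_{\mu\vdash N}\frac{\Pi_\mu\Ht_\mu}{w_\mu},\qquad
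h_j[X/M]\,e_{k-j}[X/M]=\sum_{\lambda\vdash k}\frac{e_j[B_\lambda]\Ht_\lambda}{w_\lambda}.
\]
Macdonald--Koornwinder duality says that
$\Pi_\lambda\Ht_\mu[MB_\lambda]=\Pi_\mu\Ht_\lambda[MB_\mu]$ for nonempty
$\lambda,\mu$. For $f=\Ht_\mu$ with $\mu\vdash N$, these facts give
\[
\langle\Delta_{e_k}\cP_N,f\rangle_*
=M\sum_{\lambda\vdash k}\frac{\Pi_\lambda}{w_\lambda}f[MB_\lambda],
\]
both sides being $M\Pi_\mu e_k[B_\mu]$. By linearity this holds for every
$f$ of degree $N$. Taking $f=e_j[X/M]\Ht_\nu$ with $\nu\vdash N-j$, we get
\[
\langle h_j^\perp\Delta_{e_k}\cP_N,\Ht_\nu\rangle_*
=M\Pi_\nu\sum_{\lambda\vdash k}\frac{e_j[B_\lambda]}{w_\lambda}\Ht_\lambda[MB_\nu]
=M\Pi_\nu h_j[B_\nu]e_{k-j}[B_\nu].\qedhere
\]
\end{proof}

\subsection{Combinatorial objects}\label{subsec:comb}
All paths consist of North and East steps and end with an East step. Their
North steps carry labels that increase strictly along each vertical run. We
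write $x_\pi$ for the product of the $x_i$ over the labels $i$. The first
step is regarded as the successor of the last, and a \emph{cyclic fall} is
an East step whose successor is an East step.

Let $\Pref^d_{km,kn}$ be the set of paths from $(0,0)$ to $(km+d,kn+d)$ with
positive labels and $d$ decorated cyclic falls. The origin has \emph{rank}
$0$. The rank changes by $+m$ along a North step, by $-n$ along an
undecorated East step, and by $-m$ along a decorated step, so it ends at
$0$. The \emph{level} of a vertex is its rank minus the least rank on the
path. If the undecorated East steps end at levels $r_1,\dots,r_{km}$, set
\[
\area(\pi):=\sum_a\lfloor r_a/m\rfloor,\qquad
\touch(\pi):=\#\{a:r_a=0\}.
\]
Some $r_a$ is zero, and each residue modulo $m$ occurs $k$ times among the
$r_a$. Hence $1\leq\touch(\pi)\leq k$.

Consider the vertices other than the endpoint. Such a vertex is
\emph{passive} if it is cyclically preceded by a decorated step, and
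\emph{active} otherwise. An active vertex $P$ \emph{brackets} $i$ if $i$ is
larger than the label of the North step ending at $P$ and smaller than the
label of the North step starting at $P$. A condition on a missing step is
void. Set $\dinv:=\dinv_1+\dinv_2+\dinv_3$, where
\begin{enumerate}
\item $\dinv_1$ counts the pairs of an active vertex, of rank $z$, and a
later North step, ending at rank $r$, such that the vertex brackets the
label of the step and $0\leq r-z<m$;
\item $\dinv_2$ counts the pairs of an East step starting at a passive
vertex, of rank $z$, and a later East step, starting at rank $r$, such that
$0\leq r-z<m$;
\item $\dinv_3$ counts the decorated steps whose starting rank is at most
that of the last step.
\end{enumerate}
For $d=0$ these are the statistics of Theorem~\ref{thmQZ}, by
\cite[Propositions~3.5 and~4.7]{QZ}.

\begin{example}
Let $k=d=1$ and $(m,n)=(2,1)$. Write $\bar E$ for the decorated step, and
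let $\chi$ be $1$ if $a<b$ and $0$ otherwise. There are nine paths:
\[
\begin{array}{lll|c|c}
&&&\area&\dinv\\\hline
NN\bar EEE&ENN\bar EE&EENN\bar E&0&0,\ 1,\ 2\\
NNE\bar EE&ENNE\bar E&\bar EENNE&1&0,\ 1,\ 2\\
N_aEN_b\bar EE&N_b\bar EEN_aE&EN_aEN_b\bar E&0&\chi,\ \chi+1,\ \chi+2
\end{array}
\]
Their sum is $[3]_q(s_2+(1+q+t)s_{11})=[3]_q\,s_1^\perp(s_{21}+(q+t)s_{111})$,
in agreement with Theorem~\ref{thmmain}.
\end{example}

We next recall the square objects of~\cite{DIVsq,IV}, for which $m=n=1$.
Suppose that the $i$th North step starts at rank $a_i$ and has label $w_i$.
The set $\LSQ(j,N)$ consists of the paths of size $N+j$ with $j$ labels $0$
and $N$ positive labels, subject to two conditions: the first step is not a
North step labeled $0$, and some positively labeled step starts at level
$0$. In the sums over these paths, $x_0=1$.

An \emph{inversion} is a pair $i<i'$ with $a_i=a_{i'}$ and $w_i<w_{i'}$, or
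with $a_i=a_{i'}+1$ and $w_i>w_{i'}$. A step $i>1$ is a \emph{rise} if
$a_i>a_{i-1}$. It is a \emph{contractible valley} if $a_i<a_{i-1}$, or if
$a_i=a_{i-1}$ and $w_i>w_{i-1}$. Step $1$ is a contractible valley if
$a_1<-1$, or if $a_1=-1$ and $w_1>0$.

In $\LSQ(j,N)^{\ast d}$ we decorate $d$ rises. The area is the sum of the
starting levels of the undecorated North steps, and
\[
\dinv=\#\{\text{inversions}\}+\#\{i:a_i<0,\ w_i>0\}.
\]
In $\LSQ(j,N)^{\bullet d}$ we decorate $d$ contractible valleys. The area is
the sum of the starting levels of all North steps, and
\[
\dinv=\#\{\text{inversions }i<i'\text{ with $i$ undecorated}\}
+\#\{i:a_i<0,\ w_i>0\}-d.
\]

\begin{lemma}\label{lemsquare}
Let $m=n=1$. On each path there is an area-preserving bijection between the
decorations of $d$ rises and those of $d$ cyclic falls. For any decoration
of cyclic falls,
$\dinv_1+\dinv_2+\dinv_3=\#\{\text{inversions}\}+\#\{i:a_i<0\}$.
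\end{lemma}

\begin{proof}
As many North steps end at level $r$ as East steps start there. Removing the
peaks, as many rises start at level $r$ as cyclic falls end there. Match
them level by level. This preserves the area, because the starting levels of
all North steps and the ending levels of all East steps have the same sum.

For $d=0$, the dinv formula is in \cite[Section~2.2]{QZ}. Making a vertex of
rank $r$ passive lowers $\dinv_1$ by the number of later North steps that
end at rank $r$. The path leaves this vertex by an East step and ends at
rank $0$. Hence that number equals the number of subsequent East steps that
start at rank $r$, plus one if $r\leq0$. These are the contributions of the
vertex to $\dinv_2$ and $\dinv_3$.
\end{proof}

\subsection{Schiffmann algebra}
The elements $f[-MX^{m,n}]$ and their action are those of
\cite[Section~2.3]{QZ}. We only need that $f\mapsto f[-MX^{m,n}]\cdot1$ is
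linear, together with the first of the following two formulas. Both are
obtained from compositional theorems by summing over the compositions with
$\ell$ parts.

\begin{theorem}[{Mellit~\cite{Mel}; see \cite[Theorem~4.1]{QZ}}]\label{thmMel}
The function $E_{k,\ell}[-MX^{m,n}]\cdot1$ is the sum of
$q^{\dinv}t^{\area}x_\pi$ over the paths in $\Pref^0_{km,kn}$ that have
touch $\ell$ and whose origin is at level $0$.
\end{theorem}

\begin{theorem}[D'Adderio and Mellit~\cite{DM}]\label{thmDM}
The function $\Theta_{e_d}\nabla E_{k,\ell}$ is the sum of
$q^{\dinv}t^{\area}x_\pi$ over the Dyck paths in $\LSQ(0,k+d)^{\ast d}$ with
$\ell$ North steps starting at level $0$.
\end{theorem}

\section{Row strict tableaux and decorated preference functions}\label{sec:rst}
Put $l=km$ and use the labels $1,\dots,L$, where $L$ is arbitrary. We define
operators on the vector space with basis $|p\rangle$, $p\in\mathbb Z^l$. For
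$0\leq j\leq l$, let
\[
\sA_j|p\rangle:=\sum_{J\subseteq\{1,\dots,l\},\ |J|=j}
q^{\#\{a<b\,:\,a\notin J,\ b\in J,\ 0\leq p_b+m-p_a<m\}}\,|p+m1_J\rangle,
\]
and let $\Omega$ be the product of the operators $\sum_jx_i^j\sA_j$, applied
in the order $i=1,\dots,L$. Note that $\sA_l$ adds $m$ to every coordinate.

For $\tau\in\mathbb Z_{\geq0}^l$, put $R_a:=\{p_a,p_a-m,\dots,p_a-m\tau_a\}$.
Let $\sigma(p,\tau)$ count the quadruples $(a,b,z,r)$ with $a<b$,
$z\in R_a\setminus\{p_a\}$, $r\in R_b$, and $0\leq r-z<m$. Set
\[
\sF_d|p\rangle:=\sum_{|\tau|=d}q^{\sigma(p,\tau)}|p-m\tau\rangle .
\]

A path whose last step is undecorated splits into $l$ blocks. Each block is
a vertical run, then a string of decorated steps, then one undecorated East
step; the first two parts may be empty. If block $a$ starts at level $p_a$,
then its last step starts at level $\hat p_a:=p_{a+1}+n$, with indices
modulo $l$. A block has a vertex bracketing $i$ exactly when it does not
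contain the label $i$. Thus $\Omega$ records $\dinv_1$ and $\sF_d$ records
$\dinv_2$:
\begin{equation}\label{eqmatrix}
\langle\hat p|\,\sF_d\,\Omega\,|p\rangle
=\sum q^{\dinv_1(\pi)+\dinv_2(\pi)}x_\pi,
\end{equation}
where the sum is over the paths whose blocks start at the levels $p$.

\begin{proposition}\label{propcomm}
The operators $\sA_j$ commute. The homomorphism $e_j(y)\mapsto\sA_j$, defined
on symmetric Laurent polynomials in $y_1,\dots,y_l$, sends
$h_d(y_1^{-1},\dots,y_l^{-1})$ to $\sF_d$.
\end{proposition}

\begin{proof}
Write $p_a=m\alpha_a+\theta_a$ with $0\leq\theta_a<m$. The condition
$0\leq p_b+m-p_a<m$ says that $\alpha_b=\alpha_a-1$ if
$\theta_b\geq\theta_a$, and that $\alpha_b=\alpha_a$ otherwise. So each
nonzero entry of $\Omega$ counts row strict tableaux by increasing triples,
for the permutation that sorts the pairs $(\theta_a,a)$; compare
\cite[Proposition~4.7]{QZ}. These sums are symmetric in the $x_i$ by Blasiak
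et al.~\cite[Proposition~4.5.2]{path}. The case $L=2$ gives the first claim.

For the second claim, which is close to a computation in~\cite{Delta}, we
show that $\sum_j(-1)^j\sA_{l-j}\sA_l^{-1}\sF_{d-j}=0$ for $d>0$. Fix $p$
and $p'=p-m\tau$ with $|\tau|=d$, and let $D=\{a:\tau_a>0\}$. The terms of
the $(p',p)$ entry are indexed by the set $J\subseteq D$ of coordinates
lowered by $\sA_{l-j}\sA_l^{-1}$.

Compare the exponent of this term with $\sigma(p,\tau)$. Replacing $\tau$ by
$\tau-1_J$ removes the quadruples with $b\in J$ and $r=p'_b$, and those with
$a\in J$ and $z=p'_a$. The operator $\sA_{l-j}\sA_l^{-1}$ restores those
with $a\in J$, $b\notin J$, $z=p'_a$, and $r=p'_b$. Charge a quadruple to
$b$ if $r=p'_b$, and to $a$ if $z=p'_a$ and $r\neq p'_b$. If $c_a$
quadruples are charged to $a$, the exponent is
$\sigma(p,\tau)-\sum_{a\in J}c_a$. The entry is therefore
\[
q^{\sigma(p,\tau)}\prod_{a\in D}(1-q^{-c_a}).
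\]
A quadruple charged to $b$ has $a\in D$ and $p'_a\leq p'_b$. One charged to
$a$ has $b\in D$ and $p'_b<p'_a$. Hence $c_a=0$ for the $a\in D$ with
$(p'_a,a)$ lexicographically least, and the product vanishes.
\end{proof}

\begin{proposition}\label{propdyck}
The function $s_{(l-1)^d}^\perp(E_{k,\ell}[-MX^{m,n+dm}]\cdot1)$ is the sum
of $q^{\dinv}t^{\area}x_\pi$ over the paths in $\Pref^d_{km,kn}$ that have
touch $\ell$ and whose origin is at level $0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thmMel} and \eqref{eqmatrix} for the pair $(m,n+dm)$,
\[
E_{k,\ell}[-MX^{m,n+dm}]\cdot1
=\sum_pt^{\sum_a\lfloor p_a/m\rfloor}\langle\hat p|\,\sA_l^{-d}\,\Omega\,|p\rangle .
\]
Here $p\in\mathbb Z_{\geq0}^l$ has $p_1=0$ and exactly $\ell$ zeros, and
$\hat p$ is formed with $n$. By the dual Cauchy identity, $\Omega$ is the
image of $\sum_\lambda s_\lambda(X)s_{\lambda'}(y)$. So $s_\lambda^\perp$
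multiplies $\Omega$ by the image of $s_{\lambda'}(y)$. Since
$s_{(d^{l-1})}(y)=e_l(y)^dh_d(y^{-1})$, skewing by $s_{(l-1)^d}$ turns
$\sA_l^{-d}\Omega$ into $\sF_d\Omega$.

Now apply \eqref{eqmatrix}. Every decorated step ends at level at least $n$.
Thus a path with origin at level $0$ has an undecorated last step and
$\dinv_3=0$.
\end{proof}

\section{Main proof}\label{sec:main}

\subsection{A touch refinement}
\begin{theorem}\label{thmtouch}
For $1\leq\ell\leq k$,
\[
\frac{[km+d]_q}{[\ell]_q}\,s_{(km-1)^d}^\perp\bigl(E_{k,\ell}[-MX^{m,n+dm}]\cdot1\bigr)
=\sum_{\substack{\pi\in\Pref^d_{km,kn}\\ \touch(\pi)=\ell}}
q^{\dinv(\pi)}t^{\area(\pi)}x_\pi .
\]
\end{theorem}

Summing over $\ell$ and using \eqref{eqCL} gives Theorem~\ref{thmmain}. We
prove Theorem~\ref{thmtouch} in the next subsection.

\subsection{Encoding paths by words}
We now allow the labels $0,1,\dots,L$; the label $0$ is needed only for
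square paths. A \emph{state} is a pair $(r,i)$ of a level $r\in\mathbb Z$
and a \emph{layer} $i\in\{0,\dots,L+1,\ast\}$. The \emph{letters} are the
following transitions, where $0\leq i\leq L$. Each is indexed by the level
at which it arrives.
\begin{gather*}
V_{r,i}:(r,i)\to(r,i+1),\qquad U_{r,i}:(r-m,i)\to(r,i+1),\\
B_r:(r,L+1)\to(r,\ast),\qquad F_r:(r+m,\ast)\to(r,\ast),\qquad
E_r:(r+n,\ast)\to(r,0).
\end{gather*}
Read a block as follows. For $i=0,\dots,L$, write $U$ if the vertical run
contains $i$ and $V$ if it does not. Then write $B$, one $F$ for each
decorated step, and $E$. The \emph{word} of a path starts with the letter of
its \emph{last} step and continues cyclically. Once the level of the origin
is chosen, this is a closed walk. Every closed walk that starts with an $E$
or an $F$ arises in exactly one way.

Set $\kappa(e,e')=1$ if $(e,e')$ is $(V_{z,i},U_{r,i})$, $(F_z,F_r)$, or
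$(F_z,B_r)$ with $0\leq r-z<m$, and set $\kappa(e,e')=0$ otherwise. For a
closed walk $W=e_1\cdots e_T$, let $\inv(W):=\sum_{a<b}\kappa(e_a,e_b)$. If
$W$ is the word of $\pi$, then
\[
\inv(W)=\dinv_1(\pi)+\dinv_2(\pi).
\]
Indeed, the letters $V_{z,i}$ are the vertices of level $z$ that bracket
$i$. The letters $B$ and $F$ are, in order, the starting vertices of the
East steps, and the $F$'s are the passive ones.

A \emph{profile} is the multiset of letters of a closed walk. We write
$v_{r,i},u_{r,i},b_r,f_r,\nu_r$ for the multiplicities of
$V_{r,i},U_{r,i},B_r,F_r,E_r$, and $g_{r,i}$ for the number of arrivals at
$(r,i)$. Arrivals and departures balance at each state:
\begin{equation}\label{eqbal}
\begin{gathered}
g_{r,i+1}=v_{r,i}+u_{r,i},\qquad g_{r,i}=v_{r,i}+u_{r+m,i},\\
g_{r,0}=\nu_r,\qquad g_{r,L+1}=b_r,\qquad b_r+f_r=f_{r-m}+\nu_{r-n}.
\end{gathered}
\end{equation}
We abbreviate $\sum_{z<a}\nu_z$ to $\nu_{<a}$, and similarly for the other
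counts.

\begin{proposition}\label{propcyc}
Fix a profile $\fp$. Let $\phi(e)$ be the sum of $q^{\inv(W)}$ over the
closed walks with profile $\fp$ and first letter $e$. There is
$K_\fp\in\mathbb Q(q)$ such that, for all $a$ and $i$,
\begin{align*}
\phi(E_a)&=K_\fp\,q^{\nu_{<a}}[\nu_a]_q,&
\phi(F_a)&=K_\fp\,q^{\nu_{<a+m-n}-f_a}[f_a]_q,\\
\phi(V_{a,i})&=K_\fp\,q^{g_{<a,i}}[v_{a,i}]_q,&
\phi(U_{a+m,i})&=K_\fp\,q^{g_{<a,i}+v_{a,i}}[u_{a+m,i}]_q .
\end{align*}
\end{proposition}

These formulas show that $K_\fp$ does not change when all levels are
shifted.

\begin{proof}[Proof of Theorem~\ref{thmtouch}]
Fix a profile with $km$ letters $E$, with $d$ letters $F$, with least level
$0$, and with $\nu_0=\ell$. It determines the area and the monomial. The
value of $\dinv_3$ is $f_{\leq a+n-m}$ on the words that start with $E_a$,
and $f_{\leq a}$ on those that start with $F_a$. So these two classes of
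words contribute
\[
K_\fp\,q^{\nu_{<a}+f_{\leq a+n-m}}[\nu_a]_q
\qquad\text{and}\qquad
K_\fp\,q^{\nu_{<a+m-n}+f_{<a}}[f_a]_q
\]
to $\sum q^{\dinv}$. List the $km+d$ letters $E$ and $F$ by increasing
departure level, with $F$ before $E$ in case of a tie. Each exponent above
is the number of letters that precede the first copy of $E_a$, respectively
$F_a$. The total contribution is therefore $K_\fp[km+d]_q$.

The paths with origin at level $0$ contribute $\phi(E_0)=K_\fp[\ell]_q$.
Summing over profiles and applying Proposition~\ref{propdyck} proves the
theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{propcyc}}
Let $\kappa_1$ be the part of $\kappa$ with $r>z$, and let $J(W)$ be the
corresponding part of $\inv(W)$. Let $I(W)$ count the occurrences of
$V_{r,i}$ before $U_{r,i}$ and of $F_r$ before $B_r$. Then
\[
\inv(W)=J(W)+I(W)+\sum_r\binom{f_r}2 .
\]
For $0\leq i\leq L+1$, define
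\begin{align*}
G(r,i)&:=\sum_{z<r,\ z\not\equiv r}g_{z,i},&
G(r,\ast)&:=G(r,L+1)+\sum_{r-m<z<r}f_z,\\
\eta(r,i)&:=\sum_{z<r,\ z\equiv r}g_{z,i},&
\eta(r,\ast)&:=\eta(r,L+1),
\end{align*}
where the congruences are modulo $m$.

\begin{lemma}\label{lemJ}
If $W$ has profile $\fp$ and initial state $\alpha$, then $J(W)-G(\alpha)$
depends only on $\fp$.
\end{lemma}

\begin{proof}
Extend $\delta(e,e'):=\kappa_1(e,e')-\kappa_1(e',e)$ bilinearly. By
definition, $\delta(\fp,E_r)=0$ and
\begin{align*}
\delta(\fp,V_{r,i})&=-\sum_{r<z<r+m}u_{z,i},&
\delta(\fp,U_{r,i})&=\sum_{r-m<z<r}v_{z,i},\\
\delta(\fp,B_r)&=\sum_{r-m<z<r}f_z,&
\delta(\fp,F_r)&=\sum_{r-m<z<r}f_z-\sum_{r<z<r+m}(b_z+f_z).
\end{align*}
Substituting \eqref{eqbal} into $G$ and telescoping in each residue class,
we find in all five cases that
\begin{equation}\label{eqgrad}
\delta(\fp,e)=G(\alpha')-G(\alpha)\qquad\text{for }e:\alpha\to\alpha'.
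\end{equation}
This calculation uses only \eqref{eqbal}, so it applies to any balanced
integer combination of letters. Consequently $\delta(c,c')=0$ whenever $c$
and $c'$ are balanced.

Let $W=e_1\cdots e_T$ visit $\alpha_0,\dots,\alpha_T=\alpha_0$. For each
state $\alpha$ visited by $\fp$, fix a walk from $\alpha_0$ to $\alpha$, and
let $\gamma(\alpha)$ be the sum of its letters, with $\gamma(\alpha_0)=0$.
Then $c_b:=e_1+\dots+e_b-\gamma(\alpha_b)$ is balanced. The difference
$\hat e_b:=c_b-c_{b-1}$ is balanced and depends only on the letter $e_b$.
Using $\delta(c_{b-1},\hat e_b)=0$ and summing by parts,
\begin{align*}
\sum_{a<b}\delta(e_a,e_b)
&=\sum_b\delta(\gamma(\alpha_{b-1}),e_b)
 +\sum_b\delta\bigl(c_{b-1},\gamma(\alpha_b)-\gamma(\alpha_{b-1})\bigr)\\
&=\sum_b\Bigl(\delta(\gamma(\alpha_{b-1}),e_b)-\delta(\hat e_b,\gamma(\alpha_b))\Bigr).
\end{align*}
Each summand depends only on the letter $e_b$. The sum
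$\sum_{a<b}(\kappa_1(e_a,e_b)+\kappa_1(e_b,e_a))$ also depends only on
$\fp$. Adding the two sums shows that $J(W)$ is determined by $\fp$ and
$\alpha_0$. Finally, moving the first letter $e$ to the end changes $J$ by
$\delta(\fp,e)$, so \eqref{eqgrad} gives the dependence on $\alpha_0$.
\end{proof}

Give $U_{r,i},V_{r,i},B_r,F_r,E_r$ the respective weights
\[
[u_{r,i}]_q,\qquad q^{u_{r,i}}[v_{r,i}]_q,\qquad[b_r]_q,\qquad
q^{b_r}[f_r]_q,\qquad[\nu_r]_q .
\]
For a letter $e$ arriving at $\alpha$, put
$\widetilde\wt(e):=q^{\eta(\alpha)}\wt(e)$.

\begin{lemma}\label{lemI}
The sum of $q^{I(W)}$ over the closed walks with profile $\fp$ and first
letter $e$ is $\widetilde\wt(e)$ times a factor that depends only on $\fp$.
\end{lemma}

\begin{proof}
We first check that $\widetilde\wt$ is balanced. If a state $\alpha$ has $g$
arrivals, the weights of its arriving letters sum to
$q^{\eta(\alpha)}[g]_q$. By \eqref{eqbal}, the departing letters have the
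weights
\begin{equation}\label{eqout}
\begin{aligned}
\widetilde\wt(V_{r,i})&=q^{\eta(r,i)}[v_{r,i}]_q,&
\widetilde\wt(U_{r+m,i})&=q^{\eta(r,i)+v_{r,i}}[u_{r+m,i}]_q,\\
\widetilde\wt(F_{r-m})&=q^{\eta(r,\ast)}[f_{r-m}]_q,&
\widetilde\wt(E_{r-n})&=q^{\eta(r,\ast)+f_{r-m}}[\nu_{r-n}]_q,
\end{aligned}
\end{equation}
and $\widetilde\wt(B_r)=q^{\eta(r,L+1)}[b_r]_q$. At every state they too sum
to $q^{\eta(\alpha)}[g]_q$.

Let $e$ be a letter of $\fp$ that arrives at $\alpha$. Record the order of
the arrivals at each state. As in the BEST theorem
\cite[Section~5.6]{EC2}, this identifies the walks that start with $e$ with
the families of orders having two properties: the first arrival at $\alpha$
is $e$, and the first arrivals at the other visited states form a tree
directed away from $\alpha$.

To invert the map, set the first $e$ aside and read backward from its
departure state, always taking the last unused arrival. The reading can stop
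only at $\alpha$, and the unused letters are then balanced. A state with an
unused arrival has an unused tree edge, so its parent also has an unused
arrival. This would lead to an unused arrival at $\alpha$. Hence all letters
are used.

The statistic $I$ is a sum over states. Suppose that the two letters
arriving at a state have multiplicities $g'$ and $g''$, one of which may be
zero. The orders that begin with the letter $e'$ have generating function
$\wt(e')\,[g'+g''-1]_q!/([g']_q![g'']_q!)$. Up to a factor depending only on
$\fp$, our sum is therefore
\[
\wt(e)\sum_{\mathcal T}\prod_{e'\in\mathcal T}\wt(e')
=q^{-\sum_{\alpha'}\eta(\alpha')}\,\widetilde\wt(e)
\sum_{\mathcal T}\prod_{e'\in\mathcal T}\widetilde\wt(e'),
\]
where $\mathcal T$ runs over the trees rooted at $\alpha$ and $\alpha'$ over
the visited states. The Laplacian of $\widetilde\wt$ has zero row sums and
zero column sums, so all its cofactors are equal. By the matrix-tree
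theorem, the last sum does not depend on $\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propcyc}]
The two lemmas give $\phi(e)=K_\fp\,q^{G(\alpha)}\widetilde\wt(e)$, where
$e$ departs from $\alpha$. Since $G(a,i)+\eta(a,i)=g_{<a,i}$, the formulas
for $V$ and $U$ follow from \eqref{eqout}. The formula for $E_a$ follows
from $G(a+n,\ast)=G(a,0)$. For $F_a$, the exponent is
\[
G(a+m,\ast)+\eta(a+m,\ast)=b_{<a+m}+\sum_{a<z<a+m}f_z=\nu_{<a+m-n}-f_a,
\]
by the last equation in \eqref{eqbal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmrise}}
From now on, $m=n=1$ and $k:=N-d+j$. By Lemma~\ref{lemsquare}, we may
decorate cyclic falls in place of rises. Consider the profiles with $k$
letters $E$, with $d$ letters $F$, and with all levels nonnegative. Give
such a profile the weight $K_\fp\,t^{\sum_rr\nu_r}x_\fp$, where $x_\fp$ is
its label monomial and $x_0$ is for now an ordinary variable.

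Since $\phi(E_0)=K_\fp[\nu_0]_q$ on these profiles, Theorem~\ref{thmDM},
\eqref{eqCL}, and \eqref{eqtheta} show that those with least level $0$ have
total weight
\[
\sum_{\ell=1}^k\frac{\Theta_{e_d}\nabla E_{k,\ell}}{[\ell]_q}
=[k]_t\,\Delta_{e_k}\cP_{k+d}.
\]
Raising all levels by one multiplies the weight by $t^k$. Let $\mathcal A$
be the coefficient of $x_0^j$ in the total weight of all the profiles. By
Lemma~\ref{lemperp},
\begin{equation}\label{eqA}
\mathcal A=\frac{h_j^\perp\Delta_{e_k}\cP_{k+d}}{1-t}
=\frac{\Delta_{h_j}\Delta_{e_{N-d}}\cP_N}{1-t}.
\end{equation}

A positive label starts at level $0$ exactly when $v_{0,0}>0$. Let
$\mathcal B$ be the part of $\mathcal A$ with $v_{0,0}=0$. Its profiles are
exactly those whose states in layer $1$ all have level at least $1$. By
Proposition~\ref{propcyc}, the walks that start in any one layer $i\leq L$
have total weight $K_\fp[k]_q$. Reading these walks as in \eqref{eqmatrix},
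for $i=0$ and for $i=1$, gives
\[
[k]_q\mathcal A=\sum_{p\in\mathbb Z_{\geq0}^k}t^{|p|}
\langle\hat p|\,\sF_d\,\Omega\,\sA_j\,|p\rangle,\qquad
[k]_q\mathcal B=\sum_{p\in\mathbb Z_{\geq1}^k}t^{|p|-j}
\langle\hat p|\,\sA_j\,\sF_d\,\Omega\,|p\rangle .
\]
In the second sum, $p$ lists the levels after the label $0$ has been read,
so $\sum_rr\nu_r=|p|-j$. The operators commute with one another and with the
shift $\sA_k$, by Proposition~\ref{propcomm}. Hence
$\mathcal B=t^{k-j}\mathcal A$.

Now fix a profile counted by $\mathcal A-\mathcal B$. The paths of
$\LSQ(j,N)^{\ast d}$ with origin at level $a$ are the words that start with
$F_a$ or with $E_aV_{a,0}$. Moving $E_a$ to the end does not change $\inv$,
so these contribute $\phi(F_a)+\phi(V_{a,0})$ to $\sum q^{\inv}$. By
Lemma~\ref{lemsquare}, their dinv is obtained from $\inv$ by adding
$\dinv_3=f_{\leq a}$ and subtracting $\nu_{<a}-v_{<a,0}$, the number of
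zero labels that start below level $a$. The profile therefore contributes
\[
K_\fp\sum_aq^{f_{<a}+v_{<a,0}}\bigl([f_a]_q+q^{f_a}[v_{a,0}]_q\bigr)
=K_\fp[d+k-j]_q=K_\fp[N]_q .
\]
The sum in Theorem~\ref{thmrise} is thus $[N]_q(1-t^{N-d})\mathcal A$, and
\eqref{eqA} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thmvalley}}
We keep $k=N-d+j$, but the profiles now have no letter $F$. A \emph{site} is
a pair $(r,i)$ of a level $r\geq0$ and a label $i$. Such a profile is
determined by its \emph{content} $c$, where $c_{r,i}$ counts the North steps
with label $i$ that start at level $r$. By \eqref{eqbal},
\begin{equation}\label{eqv}
v_{r,i}=\sum_{w<i}c_{r-1,w}+\sum_{w>i}c_{r,w}.
\end{equation}
For any multiset $c$ of $k$ sites, define $v_{r,i}$ by \eqref{eqv}, and put
$\area(c)=\sum rc_{r,i}$ and $x^c=\prod x_i^{c_{r,i}}$.

List the elements $(r_s,i_s)$ of $c$ by decreasing level and then by
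increasing label. Call $s<s'$ \emph{adjacent} if $r_s=r_{s'}$, or if
$r_s=r_{s'}+1$ and $i_s>i_{s'}$. Let $\theta_s$ count the $s'>s$ adjacent to
$s$. On the copies of $(r,i)$, it takes the values
$v_{r,i},\dots,v_{r,i}+c_{r,i}-1$.

The schedule formula of Haglund and Loehr~\cite{HL}, in the form with
repeated labels from~\cite{IV}, says that the labeled Dyck paths of content
$c$ satisfy
\[
\sum q^{\dinv}=\prod_{c_{r,i}>0}\qbin{v_{r,i}+c_{r,i}-1+\mathbf 1_{r=0}}{c_{r,i}} .
\]
Dividing by $[\nu_0]_q$ and using shift invariance, we see that
\begin{equation}\label{eqK}
K_c:=\frac{\prod_{s<k}[\theta_s]_q}{\prod_{r,i}[c_{r,i}]_q!}
\end{equation}
equals $K_\fp$ if $c$ is the content of a profile $\fp$, and is zero
otherwise.

\begin{theorem}[{Carlsson and Mellit~\cite[Theorem~A]{CM}}]\label{thmCM}
With $\nabla$ acting on $X$,
\[
\nabla e_k[XY/M]=\sum\frac{q^{\#\{s<s'\text{ adjacent}\,:\,b_s>b_{s'}\}}}
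{\prod_\mu(q;q)_\mu}\prod_{s=1}^kt^{r_s}x_{i_s}y_{b_s}.
\]
The sum is over the lists of $k$ triples $(r_s,i_s,b_s)$ with $r_s\geq0$,
sorted as above and then by increasing $b_s$. The product in the denominator
is over the multiplicities $\mu$ of the distinct triples.
\end{theorem}

\begin{proposition}\label{propvalley}
We have
\[
\frac1{1-t}\sum_{d\geq0}\zeta^d\Delta_{e_k}\cP_{k+d}
=\sum_{|c|=k}K_c\,t^{\area(c)}x^c\prod_{r\geq0,\ i}(-\zeta x_it^r;q)_{v_{r+1,i}} .
\]
\end{proposition}

\begin{proof}
Let $\LLT_c[Y]$ be the sum of
$q^{\#\{s<s'\text{ adjacent}\,:\,b_s>b_{s'}\}}\prod_sy_{b_s}$ over all words
$b$. It is a unicellular LLT polynomial. By the $q$-multinomial theorem, the
terms of content $c$ in Theorem~\ref{thmCM} sum to
$t^{\area(c)}x^c\LLT_c[Y]/\prod(q;q)_{c_{r,i}}$.

Superization \cite[Section~4]{HHL} with one positive letter and one larger
negative letter gives $\LLT_c[1-\xi]=\prod_s(1-\xi q^{\theta_s})$. For $f$
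of degree $k$, the value of $f[1-\xi]/(1-\xi)$ at $\xi=1$ is
$\langle f,p_k\rangle$. Since $\theta_k=0$, we obtain
\begin{equation}\label{eqpair}
\frac{\langle\LLT_c,p_k\rangle}{\prod(q;q)_{c_{r,i}}}=\frac{K_c}{1-q}.
\end{equation}

Now add a smallest letter $y_0$ to $Y$ and sum Theorem~\ref{thmCM} over all
degrees. Let $c$ be the content of the triples with $b_s\neq0$. By
\eqref{eqv}, each triple $(r,i,0)$ adds $v_{r+1,i}$ to the exponent of $q$.
Summing over the multiplicity of this triple gives the factor
\[
\sum_{\mu\geq0}\frac{(y_0x_it^rq^{v_{r+1,i}})^\mu}{(q;q)_\mu}
=\frac{(y_0x_it^r;q)_{v_{r+1,i}}}{(y_0x_it^r;q)_\infty}.
\]
Set $y_0=-\zeta$. The product of the denominators over all sites is
$\Psi(\zeta)$. In degree $k$ in $Y$, we get
\[
\Psi(\zeta)\nabla\bigl(\Psi(-\zeta)e_k[XY/M]\bigr)
=\sum_{|c|=k}\frac{t^{\area(c)}x^c\LLT_c[Y]}{\prod(q;q)_{c_{r,i}}}
\prod_{r,i}(-\zeta x_it^r;q)_{v_{r+1,i}} .
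\]
Pair both sides with $p_k[Y]$. This replaces $e_k[XY/M]$ by $\cP_k/M$, and
the claim follows from \eqref{eqfive} and \eqref{eqpair}.
\end{proof}

For a second multiset $\bar c$ of $d$ sites, set
\[
\wt(c,\bar c):=K_c\,t^{\area(c)+\area(\bar c)}x^cx^{\bar c}
\prod_{r,i}q^{\binom{\bar c_{r,i}}2}\qbin{v_{r+1,i}}{\bar c_{r,i}} .
\]
These are the terms of the coefficient of $\zeta^d$ in
Proposition~\ref{propvalley}.

\begin{lemma}\label{lemmarks}
Suppose that $c+\bar c$ has $j$ labels $0$ and has a positive label at level
$0$. The paths of $\LSQ(j,N)^{\bullet d}$ whose undecorated and decorated
North steps have contents $c$ and $\bar c$ have total weight
$[N-d]_q\wt(c,\bar c)$.
\end{lemma}

\begin{proof}
Delete each decorated valley together with the East step before it. This
leaves a labeled path of content $c$, whose origin is at some level $a$. By
the definition of a contractible valley, the labels deleted at a vertex form
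an arbitrary set of labels bracketed by that vertex, except that $0$ is not
allowed at the origin. So we may record a decorated valley at the site
$(r-1,i)$ by marking a letter $V_{r,i}$. Moving $E_a$ to the end of the
word, the conditions at the origin say that the word starts with an unmarked
$V_{a,0}$.

Put $v_r:=v_{r,0}$. As in the previous subsection, the contracted paths with
origin at level $a$ contribute $K_c\,q^{v_{<a}}[v_a]_q$.

Suppose that the $\iota$th occurrence of $V_{r,i}$ is marked. Let $\Sigma$
consist of the states of level above $r$ together with $(r,0),\dots,(r,i)$.
The only letter that leaves $\Sigma$ is $V_{r,i}$. The letters that enter
$\Sigma$ are the North steps from level $r-1$ with label less than $i$, and
those from level $r$ with label greater than $i$. Their earlier occurrences
are exactly the inversions counted for this valley. The walk starts in
$\Sigma$ if and only if $r\leq a$, so there are $\iota-\mathbf 1_{r\leq a}$
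such inversions. The valley also contributes
$\mathbf 1_{r\leq a}\mathbf 1_{i>0}-1$ to the other two terms of dinv. In
all, it contributes $\iota-2$ if $i=0$ and $r\leq a$, and $\iota-1$
otherwise.

Let $\xi_{r,i}$ record the marks on $V_{r,i}$, and write $\xi_r=\xi_{r,0}$.
The marks with $i>0$ give the factor $\prod(-\xi_{r,i};q)_{v_{r,i}}$, for
every $a$. The remaining factor is
\[
K_c\sum_aq^{v_{<a}}[v_a]_q\,(-\xi_a;q)_{v_a-1}
\prod_{r<a}(-\xi_r/q;q)_{v_r}\prod_{r>a}(-\xi_r;q)_{v_r}.
\]
Since $(q^v-1)(-\xi;q)_{v-1}=q^v(-\xi/q;q)_v-(-\xi;q)_v$, this sum
telescopes to
\[
\frac{K_c}{q-1}\Bigl(q^{\sum_rv_r}\prod_r(-\xi_r/q;q)_{v_r}
-\prod_r(-\xi_r;q)_{v_r}\Bigr).
\]
If $j'$ of the zeros are decorated, then $\sum_rv_r=k-(j-j')$. A monomial of
degree $j'$ in $\prod_r(-\xi_r;q)_{v_r}$ is thus multiplied by
$K_c[k-j]_q=K_c[N-d]_q$. The $q$-binomial theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvalley}]
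By Proposition~\ref{propvalley}, the sum of $\wt(c,\bar c)$ over all pairs
with $j$ labels $0$ is the series $\mathcal A$ of \eqref{eqA}. Let
$\mathcal B'$ be the part with no positive label at level $0$.

Place the site $(r,i)$ at the position $r(L+1)-i$. The order of the sites,
their adjacency, and the counts \eqref{eqv} depend only on differences of
positions. Subtracting $L$ from all positions sends $(r,0)$ to $(r,L)$, and
$(r,i)$ to $(r-1,i-1)$ for $i>0$. It maps the pairs counted by $\mathcal B'$
bijectively onto all pairs with $j$ labels $L$. It lowers the area by $N$
and preserves \eqref{eqK} and the $q$-binomial factors. The series in
Proposition~\ref{propvalley} is symmetric in $x_0,\dots,x_L$, so
$\mathcal B'=t^N\mathcal A$.

By Lemma~\ref{lemmarks} and \eqref{eqA}, the sum in Theorem~\ref{thmvalley}
is
\[
[N-d]_q(1-t^N)\mathcal A
=\frac{[N-d]_q}{[N]_q}\Delta_{h_j}\Delta_{e_{N-d}}\omega(p_N).\qedhere
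\]
\end{proof}

\end{document}
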